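\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ch}{\mathcal C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Generic identifiability of Chow decompositions]{Third-order Chow decompositions are identifiable exactly in the subgeneric ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a generic sum of $r$ products of three linear forms in $n+1\ge3$ variables determines its summands if and only if $r(3n+1)<\binom{n+3}{3}$. This settles the last rank left open in [Torrance and Vannieuwenhoven, Almost all subgeneric third-order Chow decompositions are identifiable, 2021]. We also prove the corresponding equivalence for products of $d$ linear forms, for all but finitely many pairs $(d,n)$ with $d\ge3$ and $n\ge2$. In particular, it holds for all ternary forms and whenever $d,n\ge13$.
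\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be the space of complex linear forms in $n+1$ variables. A \emph{Chow decomposition} of length $r$ of a form $f\in S^dV$ is an expression
\begin{equation}\tag{CD}\label{CD}
f=\sum_{j=1}^r l_{1,j}\,l_{2,j}\cdots l_{d,j},\qquad l_{i,j}\in V.
\end{equation}
The summands range over the cone over the \emph{Chow variety} $\Ch_{d,n}$. We denote the dimensions of this cone and of its ambient space by
\[
D=dn+1\qquad\text{and}\qquad N=\binom{n+d}{d}.
\]
The variety is \emph{generically $r$-identifiable} if a generic $f$ of the form \eqref{CD} has only one such expression, up to the order of the summands. This is impossible if $rD>N$. Two questions remain:
\begin{enumerate}
\item does identifiability hold in every \emph{subgeneric} rank, i.e., if $rD<N$, and
\item can it hold in a \emph{perfect} case, i.e., if $rD=N$?
\end{enumerate}
For sums of powers of linear forms, these were answered in \cite{COV17} and \cite{GM}. Both answers have sporadic exceptions, and those to the first question all occur in the last subgeneric rank.

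For Chow decompositions, the known results stop short of this rank. The secant varieties of $\Ch_{d,n}$ were shown to be nondefective by Abo \cite{Abo} for $n=2$, and by Torrance and Vannieuwenhoven \cite{TV1} for $d=3$ and for $n=3$. Using \cite{CM}, the latter authors proved in \cite{TV2} that $\Ch_{3,n}$ is identifiable for $r\le\lfloor N/D\rfloor-1$. They verified the last subgeneric rank by computer for $n\le102$. Massarenti and Mella \cite{MM} showed that $(r+1)$-nondefectivity implies $r$-identifiability if the Gauss map is nondegenerate and $(r+1)D\le N$. Taveira Blomenhofer and Casarotti \cite{BC} used this to reach $r\le N/D-D-1$ in every degree $d\ge3$. The condition $(r+1)D\le N$ cannot be dropped from the theorem in \cite{MM}, so a different argument is needed for the last rank.

Our main result answers both questions for cubics.

\begin{theorem}\label{main}
Let $n\ge2$ and $r\ge1$. The Chow variety $\Ch_{3,n}$ is generically $r$-identifiable if and only if $r(3n+1)<\binom{n+3}{3}$.
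\end{theorem}

The answer is the same in higher degrees, with at most finitely many exceptions.

\begin{theorem}\label{higher}
Let $d\ge4$ and $n\ge2$, and assume that $n=2$ or $\lfloor d/3\rfloor N\ge6D^3$. Then $\Ch_{d,n}$ is generically $r$-identifiable if and only if $rD<N$.
\end{theorem}

\begin{remark}
The inequality in Theorem \ref{higher} holds for all $d,n\ge13$, since it holds for $d=n=13$ and $N/D^3$ increases with $d$ and $n$ in this range. It also holds for fixed $d\ge4$ and large $n$, and for fixed $n\ge3$ and large $d$. Hence only finitely many pairs are not covered, all with $d\ge4$, $n\ge3$, and $\min\{d,n\}\le12$. We expect the same equivalence for them, but we do not prove it.
\end{remark}

Theorem \ref{main} is proved in Section \ref{cubics} by an induction that removes two variables at a time. It is a variant of the Horace method \cite{AH,BO}, which was applied to Chow varieties in \cite{Abo,TV1}. The arithmetic obstructions of this method are overcome by steering the Koszul relations among specialized tangent spaces to wherever they are needed. We rely on the computer-assisted results of \cite{TV1,TV2}, but no new computer calculation is involved. Theorem \ref{higher} is proved in Section \ref{degrees}. There we let linear factors collide, which frees part of each tangent space, and then apply the stationarity lemma of \cite{Ad,Ne,BC} and Rado's theorem \cite{Rado}. As in \cite{GM}, the perfect cases are treated through a degeneration of the tangential projection.

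\section{Generic identifiability of cubic Chow decompositions}\label{cubics}

\subsection{The criteria}
At a generic point $p=l_1\cdots l_d$, the tangent space to the cone over $\Ch_{d,n}$ is $T_p=\sum_iV\,p/l_i$. The second fundamental form is
\[
Q_p(y)=\sum_{i<j}y_iy_j\,\frac{p}{l_il_j}\in S^dV/T_p,\qquad y=(y_i)\in\bigoplus_{i=1}^dV/\langle l_i\rangle .
\]
The \emph{Hessian} at $p$ of a functional $\eta\in T_p^\perp$ is the quadratic form $\eta\circ Q_p$. A subspace $F\supset T_p$ is \emph{good at $p$} if some $\eta\in F^\perp$ has a nondegenerate Hessian at $p$. If $F$ has codimension $D$, its \emph{degree} is the degree of the map from the cone over $\Ch_{d,n}$ to $S^dV/F$, or $0$ if this map is not dominant. We use the following known criteria.

\begin{proposition}\label{crit}
Let $p_1,\dots,p_r\in\Ch_{d,n}$ be generic.
\begin{enumerate}
\item[(a)] \cite[Proposition 2.4]{CO}, \cite[Section 2]{COV14}. If $F=\sum_iT_{p_i}$ is a direct sum and the Hessians at $p_1$ of the elements of $F^\perp$ have no common kernel, then $\Ch_{d,n}$ is generically $r$-identifiable.
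\item[(b)] \cite[Corollary 4.5]{CR}. If $rD=N$ and $\sum_{i<r}T_{p_i}$ has codimension $D$ and degree at least $2$, then $\Ch_{d,n}$ is not generically $r$-identifiable.
\end{enumerate}
\end{proposition}

The hypothesis of (a) passes from $r$ to all smaller ranks. Having no common kernel, being good, and having degree at least $2$ are open conditions on subspaces of a fixed dimension. Hence they can be verified on limits in the Grassmannian. One such limit is used repeatedly.

\begin{lemma}\label{triple}
Let $l,y,z\in V$ be independent and $0\ne\kappa\in S^3\langle y,z\rangle$. Then $l\langle l,y,z\rangle V\oplus\langle\kappa\rangle$ is a limit of tangent spaces to $\Ch_{3,n}$.
\end{lemma}
\begin{proof}
The space has dimension $3n+1$. The tangent space at $l(l+\eps y)(l+\eps z)$ contains the multiples of $l(l+\eps y)$, $y(l+\eps z)$, and $z(l+\eps y)$. So it contains $yz(z-y)$. By changing the basis of $\langle y,z\rangle$, we obtain a dense set of binary cubics in this way.
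\end{proof}

In the rest of this section, $d=3$ and $v=n+1=\dim V$. We use two results of Torrance and Vannieuwenhoven.
\begin{enumerate}
\item[(TV1)] For all $n$ and $t$, the sum of $t$ generic tangent spaces has dimension $\min\{tD,N\}$ \cite{TV1}.
\item[(TV2)] For $2\le n\le102$, the sum of $\lceil N/D\rceil-1$ generic tangent spaces is good at its points. This is what the computation in \cite[Section 2.2]{TV2} certifies: it exhibits a single $\eta$ whose Hessian has rank $3n$.
\end{enumerate}

For $p=l_1l_2l_3$, put $B_p=\langle l_1l_2,l_1l_3,l_2l_3\rangle$, so that $T_p=VB_p$. For $v\ge4$ and $0\ne x\in V$, a generic $T_p$ meets $xS^2V$ in $xB_p$, and it maps onto $T_{\bar p}$ modulo $x$.

\begin{lemma}\label{level}
Let $v\ge4$.
\begin{enumerate}
\item[(a)] If $W\subset S^2V$ has codimension at least $3$, then $W\cap B_p=0$ for generic $p$.
\item[(b)] Let $F\supset T_p$, and assume that $x^2l_i\notin F$ for $i=1,2,3$. If the image of $F$ in $S^3(V/x)$ is good at $\bar p$, then $F$ is good at $p$.
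\end{enumerate}
\end{lemma}
\begin{proof}
(a) The counterexamples of codimension $3$ form a closed $\GL(V)$-stable set. If there is one, then there is a Borel-fixed one. It is spanned by all monomials except $x_0^2,x_0x_1,x_1^2$, or all except $x_0^2,x_0x_1,x_0x_2$. In both cases a generic $B_p$ is a complement.

(b) Let $\eta''\in F^\perp$ come from $S^3(V/x)$ and have a nondegenerate Hessian there. The kernel of its Hessian at $p$ is $\{(\tau_1x,\tau_2x,\tau_3x)\}$. Choose $\eta'\in F^\perp$ with all $\eta'(x^2l_i)\ne0$. On that kernel, the Hessian of $\eta'$ is
\[
\eta'(x^2l_3)\tau_1\tau_2+\eta'(x^2l_2)\tau_1\tau_3+\eta'(x^2l_1)\tau_2\tau_3,
\]
which is nondegenerate. So $\eta''+\eps\eta'$ works for small $\eps\ne0$.
\end{proof}

\subsection{The induction steps}
For a product $q$ of two linear forms, put $A_q=Vq$. Let $w\ge0$ be a multiple of $4$, and let $h\ge0$ be minimal with $4\binom h2\ge w$. Choose $I\subset\{1,\dots,h\}$ with $4\sum_{j\in I}(j-1)=w$. A \emph{remainder of size $w$}, attached to $A_{q_1},\dots,A_{q_h}$, is the space
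\[
m\sum_{j\in I}L_j(L_1+\dots+L_{j-1}),
\]
where $m\in V$ and $L_j$ is the plane spanned by the factors of $q_j$.

A \emph{configuration} $(v;t,s,w_1,w_2)$ is the sum of $t\ge1$ tangent spaces, $s$ spaces $A_q$, and two remainders of sizes $w_1$ and $w_2$. The remainders are attached to disjoint sets of $h_1$ and $h_2$ of the $A_q$, and the other $A_q$ are called \emph{free}. All linear forms are generic. We put
\[
w=w_1+w_2,\qquad g=3t+s,\qquad c=N-t(3v-2)-sv-w,
\]
and call $c$ the \emph{slack}. The configuration is \emph{good} if it has codimension $c$ and is good at one of the $t$ points. By symmetry, a generic element of its annihilator then has a nondegenerate Hessian at all of them.

\begin{lemma}[Removing two variables]\label{step}
For $i=1,2$, let $\lambda_i=2a_i+e_i\ge3$ with $e_i\in\{0,1\}$. Put $a=a_1+a_2$, $e=e_1+e_2$, $\Lambda=\lambda_1+\lambda_2$, and $\delta=\lambda_1-\lambda_2$. Assume that $a<t$, that at least $e$ of the $A_q$ are free, and that
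\begin{equation}\label{room}
\Lambda+2h_i\le v-2\qquad(i=1,2).
\end{equation}
Define $f_1$ and $f_2$ by
\begin{equation}\label{f}
\begin{aligned}
f_1+f_2&=2g+w-v^2+\Lambda(v-3)+e,\\
f_1-f_2&=w_1-w_2+(\delta-1)(v-\Lambda).
\end{aligned}
\end{equation}
Let $w_i'>f_i$ be multiples of $4$ with $0\le w_i'\le4\binom{a_{3-i}}2$. If the configuration $(v-2;t-a,s+a-e,w_1',w_2')$, whose slack is $c+f_1+f_2-w_1'-w_2'$, is good, then $(v;t,s,w_1,w_2)$ is good.
\end{lemma}
\begin{proof}
Choose generic $x_1,x_2\in V$, and specialize the form $m$ of the $i$th remainder to $x_i$. The \emph{$i$th cluster} consists of $a_i$ tangent spaces followed by $e_i$ free spaces. We specialize its $j$th member to $T_{z_jq_j}$ or to $A_{z_jl_j}$, where
\[
z_j=x_i+\eps^{v-j}m_j .
\]
Let $L_j$ be the span of the factors of $q_j$, or $\langle l_j\rangle$, and let $M_i=\sum_jL_j$, so that $\dim M_i=\lambda_i$. For $k<j$, the cluster contains $(z_j-z_k)L_jL_k$. Its limit for $\eps\to0$ therefore contains
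\[
x_iM_iV,\qquad\text{all }A_{q_j},\qquad\text{and all }m_jL_j(L_1+\dots+L_{j-1}).
\]
We take $m_j=x_{3-i}$, except on an index set that defines a remainder of size $w'_{3-i}$. On that set we take a common generic form. Let $F$ be the sum of the displayed spaces, the two specialized remainders, and the unspecialized summands. It is contained in a limit of the given configuration. Its image modulo $x_1,x_2$ is the new configuration.

The space $F$ contains $x_1G_1$, where $G_1\subset S^2V$ is the sum of
\begin{enumerate}
\item[(i)] $M_1V$;
\item[(ii)] $x_2M_2$, and $\binom{\lambda_2}2-w_1'$ squarefree monomials in the basis of $M_2$;
\item[(iii)] the first remainder divided by $x_1$, and the $h_1$ quadrics $q$ attached to it;
\item[(iv)] $t-a$ generic spaces $B_p$, and $s-e-h_1$ generic products $q$.
\end{enumerate}
By \eqref{room}, $x_1$ and the linear forms in (i)--(iii) are independent. The quadrics in (ii) and (iii) are distinct monomials in these forms. So the sum $\Sigma$ of (i)--(iii) is direct, and the dimensions in (i)--(iv) add up to
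\[
\lambda_1v-\tbinom{\lambda_1}2+\lambda_2+\tbinom{\lambda_2}2-w_1'+w_1+3(t-a)+s-e=\tbinom{v+1}2+f_1-w_1' .
\]
This is less than $\dim S^2V$.

Let $p=l_1l_2l_3$ be one of the points in (iv). Differentiation with respect to $x_1$ induces a map $S^2V/\Sigma\to V/M_1$. After scaling the $l_i$, it sends $l_il_j$ to $l_i+l_j$ and $x_1l_1$ to $x_1+l_1$. Hence $\Sigma+B_p+\langle x_1l_1\rangle$ is a direct sum. We add the other summands in (iv) one at a time, using Lemma \ref{level}(a) and the fact that products span $S^2V$. It follows that $G_1$ has the displayed dimension and does not contain $x_1l_1$. By symmetry, it contains none of the $x_1l_i$.

Modulo $x_1$, the space $F$ contains $x_2G_2$. Here $G_2\subset S^2(V/x_1)$ is described in the same way with the indices exchanged, except that there is no term $x_1M_1$. The same argument shows that $x_2l_i\notin G_2$ and
\[
\dim G_2=\lambda_2(v-1)-\tbinom{\lambda_2}2+\tbinom{\lambda_1}2-w_2'+w_2+3(t-a)+s-e=\tbinom v2+f_2-w_2' .
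\]
The dimensions of $G_1$, $G_2$, and the new configuration add up to $N-c$. Thus $F$ is the whole limit, it has codimension $c$, and $x_1G_1$ and $x_2G_2$ are its full intersections with the multiples of $x_1$ and $x_2$ in the two stages. Applying Lemma \ref{level}(b) twice shows that $F$ is good at $p$.
\end{proof}

This step consumes slack. The next one recovers it.

\begin{lemma}[Merging]\label{merge}
Assume that $v\ge7$, $c\ge1$, $6(g-5)\ge v(v+2)$, and that at least three of the $A_q$ are free. If $(v;t+1,s-3,w_1,w_2)$, whose slack is $c+2$, is good, then $(v;t,s,w_1,w_2)$ is good.
\end{lemma}
\begin{proof}
Specialize three free spaces to
\[
q_1=l_1l_2,\qquad q_2=(l_1+\eps y_1)l_3,\qquad q_3=(l_2+\eps^2y_2)(l_3+\eps^2y_3).
\]
Then
\begin{align*}
l_2q_2-l_3q_1-\eps y_1q_3&=-\eps^3y_1(y_2l_3+y_3l_2)+O(\eps^4),\\
l_1q_3-(l_3+\eps^2y_3)q_1-\eps^2y_2q_2&=-\eps^3y_1y_2l_3+O(\eps^4).
\end{align*}
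So the limit contains $T_{l_1l_2l_3}$, $y_1y_2l_3$, and $y_1y_3l_2$. Let $F$ be the good configuration containing this tangent space, and let $\eta\in F^\perp$ be generic. It suffices to choose the $y_i$ so that the two additional cubics are independent modulo $F$ and are annihilated by $\eta$.

We first claim that $F$ maps onto $S^3(V/l_i)$. Modulo $l_i$, it contains $t$ generic tangent spaces and $s-3$ generic $A_q$. The limit of any three of the latter contains a tangent space, so we obtain at least $(g-5)/3$ tangent spaces. They span $S^3(V/l_i)$ by (TV1), because $(g-5)(v-\frac53)\ge\frac16(v^3-v)$.

Choose a three-dimensional subspace $K\subset F^\perp$ containing $\eta$. By the claim, the quadratic forms $y\mapsto\theta(l_iy^2)$, $\theta\in K$, form a three-dimensional space. The one given by $\eta$ has rank at least $(v-1)/2\ge3$. Indeed, the Hessian of $\eta$ has rank $3(v-1)$, and the three values of $i$ are symmetric. These quadratic forms define a dominant map $V\to\CC^3$. Otherwise its image would be a cone over a plane curve of degree at least $2$, and all of them would be reducible. Hence, for generic $y_1$, both $Vy_1l_3$ and $Vy_1l_2$ map onto $K^*$. We can now choose $y_2$ and $y_3$ as required.
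\end{proof}

\subsection{Proof in the case of many variables}
We prove by induction on $n\ge2$ that every configuration $(n+1;t,0,0,0)$ with positive slack is good. By Proposition \ref{crit}(a), this gives the subgeneric half of Theorem \ref{main}. In view of (TV2), we may assume that $v_0=n+1\ge104$ and $t=\lceil N/D\rceil-1$.

The initial slack $c_0\le D$ is at least $10$. Indeed, $162N=(D+2)(D+5)(D+8)$ gives $162c_0=80+jD$ with $j>0$ and $j\equiv4\pmod6$. Since $D\ge310$, this excludes $c_0\le9$.

We apply \emph{ordinary steps} as long as $c<\frac{10}3v$, and then one \emph{final step}. After each ordinary step, we merge until two, three, or four free spaces are left. The quantities $g$ and $\Phi=c+\frac23s$ are not changed by merging. We will maintain
\begin{equation}\label{inv}
v\ge62,\qquad w_i\le\tfrac53v+9,\qquad w\le3(v-1),\qquad\Phi\le4v .
\end{equation}
Put $\rho(v)=\sqrt{10v/3+11}$. Then $\rho(v)\le\frac v3-6.1$ for $v\ge64$, and $\rho(v)\le\frac v3-5$ for $v\ge62$. If $w_i>0$, then the minimality of $h_i$ gives $w_i\ge4\binom{h_i-1}2+4$, so that
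\begin{equation}\label{h}
2h_i\le3+\sqrt{2w_i-7}\le3+\rho(v).
\end{equation}
After merging, we thus have $s\le7+\rho(v)$. The definition of $c$ can be written as $g(v-\frac23)=N-w-\Phi$. If $v\ge60$ and $0\le w+\Phi\le7v$, it follows that
\begin{equation}\label{Gamma}
\Gamma:=v^2-2g=\tfrac23v^2-\tfrac{11}9v+\theta,\qquad-2\le\theta\le13 .
\end{equation}
This implies the inequality for $g$ in Lemma \ref{merge}, and also $a<t$ in the steps below.

\subsubsection*{An ordinary step}
Suppose that $v\ge64$ and $9\le c<\frac{10}3v$. Take $e=0$, and let $\Lambda$ be the least even integer with $\Lambda(v-1)\ge\Gamma+2v-w$. By \eqref{Gamma} and \eqref{inv},
\begin{equation}\label{Lambda}
\tfrac23v+1.4\le\Lambda+\frac w{v-1}<\tfrac23v+3.7,\qquad\text{and so}\qquad\Lambda\ge\tfrac23v-1.6 .
\end{equation}
The function $\sqrt{2u-7}-u/(v-1)$ increases for $4\le u\le\frac53v+9$. So \eqref{h} yields $\Lambda+2h_i<\frac23v+5.1+\rho(v)\le v-1$, which is \eqref{room}. By \eqref{f},
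\[
0\le f_1+f_2-2(v-\Lambda)<2(v-1).
\]
Choose $\delta\equiv\Lambda\pmod4$ with $|f_1-f_2|\le2(v-\Lambda)$. Then both $\lambda_i$ are even, and $|\delta|\le8$ by \eqref{inv}. Moreover,
\[
0\le f_i\le2(v-\Lambda)+v-2\le\tfrac53v+1.2 .
\]
Let $w_i'$ be the least multiple of $4$ exceeding $f_i$. Then $w_i'\le\frac53v+5.2$ and $w_1'+w_2'<\frac83v+9.2$. Hence the bounds on the remainders in \eqref{inv} hold for $v-2$, and the corresponding $h_i'$ satisfy \eqref{h}. We have
\[
2a_j\ge\tfrac12(\Lambda-8)\ge\tfrac v3-4.8>\rho(v)+1\ge2h_i'-2 .
\]
So $a_j\ge h_i'$, and Lemma \ref{step} applies. The new slack is at least $c-8\ge1$. There are at least $a-h_1'-h_2'\ge\frac v3-3.8-\rho(v)>2$ free spaces. Finally,
\begin{equation}\label{gain}
\Phi+\tfrac13\Lambda-8\le\Phi'\le\Phi+\tfrac13\Lambda .
\end{equation}
Since $\Phi<\frac{10}3v+\frac23(7+\rho(v))$, this gives $\Phi'<\frac{34}9v+2\le4(v-2)$. Thus \eqref{inv} is preserved.

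\subsubsection*{The slack}
The first step is an ordinary one, and in it $w=0$. Summing \eqref{gain} and using \eqref{Lambda}, we find that after one or more ordinary steps, each followed by merging,
\[
c\ge11+\frac{(v_0-v)(v_0+v-75)}{18}-\tfrac23\bigl(7+\rho(v)\bigr).
\]
The right-hand side increases as $v$ decreases from $v_0-2$ to $62$. At $v=v_0-2$ it exceeds $8$, the worst case being $v_0=104$. So $c\ge9$ throughout. At $v=62$ it exceeds $208$. At $v=63$, where $v_0\ge105$, it exceeds $213$. Hence $c\ge\frac{10}3v$ is reached for some $v\ge62$, and all ordinary steps have $v\ge64$.

\subsubsection*{The final step}
Suppose that $c\ge\frac{10}3v$. Let $\Lambda$ be the largest integer with
\[
\Lambda\equiv s\pmod3\qquad\text{and}\qquad\Lambda(v-4)\le\Gamma-w-v-4 .
\]
Then $\frac23v-6<\Lambda<\frac23v+1$, and \eqref{room} follows from \eqref{h}. Choose $\delta\equiv\Lambda\pmod2$ with $|f_1-f_2|\le v-\Lambda$; again $|\delta|\le8$. Since $0\le e\le2$, we have
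\[
-\tfrac{10}3v+2<\Lambda-4v+8<f_1+f_2\le-(v-\Lambda)-2 .
\]
So $f_1,f_2<0$, and Lemma \ref{step} applies with $w_1'=w_2'=0$. The new slack is positive. The new number of spaces $A_q$ is $s+a-e\equiv s-\Lambda\equiv0\pmod3$, so all of them can be merged. The result consists of tangent spaces only, has positive slack, and has fewer than $v_0$ variables. It is good by induction. By Lemmas \ref{step} and \ref{merge}, so is the initial configuration.\qed

\subsection{The perfect cases}
If $D$ divides $N$, then it divides $80$. For $n\ge2$, this leaves $(n,r)=(3,2)$ and $(13,14)$. The first case is classical: a generic quaternary cubic has $120$ Cayley--Salmon equations $l_1l_2l_3+m_1m_2m_3$ \cite[Section 9.2]{Dol}. It remains to treat $n=13$.

Call $(\Sigma,t)$ \emph{multiple} if the sum of $\Sigma\subset S^3V$ and $t-1$ generic tangent spaces is direct, has codimension $3v-2$, and has degree at least $2$. By Proposition \ref{crit}(b), we must show that $(0,14)$ is multiple for $v=14$. Let $U\subset V$ be a hyperplane, and let $\partial$ be a nonzero constant derivation vanishing on $U$.

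\begin{lemma}\label{mult}
Let $v\ge4$ and $\dim\partial\Sigma+3t=\binom{v+1}2$. If $(\Sigma\cap S^3U,t)$ is multiple in $S^3U$, then $(\Sigma,t)$ is multiple.
\end{lemma}
\begin{proof}
Rescaling some $x\notin U$ degenerates $\Sigma$ to $x\Sigma'\oplus(\Sigma\cap S^3U)$, where $\dim\Sigma'=\dim\partial\Sigma$. Add $t-1$ generic tangent spaces to this limit, and call the sum $F$. By Lemma \ref{level}(a), it is direct and $F\cap xS^2V=xF'$ with $F'$ of codimension $3$. Let $\bar F$ be the image of $F$ modulo $x$. For generic $l_1l_2l_3\in S^3U$, the products $p=\prod(l_i+\tau_ix)$ map to one fibre of $S^3V/F\to S^3U/\bar F$. This map is dominant, because its differential is $B_p\to S^2V/F'$. So the degree of $F$ is at least that of $\bar F$.
\end{proof}

We specialize a free space $A_q$ to a space of type I, and a tangent space to one of type II or III (see Lemma \ref{triple}). In the following table, $\partial x=1$ and $a,b,y,z\in U$ are generic linear forms.
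\[
\begin{array}{cllll}
\toprule
\text{type}&\text{space}&\text{image under }\partial&\text{intersection with }S^3U&M\\\midrule
\mathrm{I}&A_{xa}&\langle a\rangle V&0&\langle a\rangle\\
\mathrm{II}&T_{xab}&\langle a,b\rangle V&abU&\langle a,b\rangle\\
\mathrm{III}&x\langle x,y,z\rangle V+\langle\kappa\rangle&\langle x,y,z\rangle V&\langle\kappa\rangle&\langle m,y,z\rangle\\
\bottomrule
\end{array}
\]
If the forms $x$ of two such spaces differ by $m\in U$, then their sum contains $mM_1M_2$. To see this, expand $(x_2-x_1)^k$ for $k\le3$. When there are three spaces, we take the differences proportional. The image of all these spaces under $\partial$ is $LV$ for some $L\subset V$, and it has codimension $\binom{v-\lambda+1}2$, where $\lambda=\dim L$.

Table \ref{tab} applies Lemma \ref{mult} eleven times. In each row, $t$ tangent spaces are left unspecialized, and $\Sigma$ is the sum of everything else. The inherited spaces listed as \emph{absorbed} are placed as follows.
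\begin{itemize}
\item A space $W_i$ has $m\notin U$ and its other variables in $U$.
\item A space $A_q$ has $q\in S^2U$. It contributes $q$ to $\partial\Sigma$ and persists in $S^3U$.
\item A cube $y^3$ has a generic $y\notin U$.
\end{itemize}
Inherited spaces that are not listed lie in $S^3U$. In the first row we take $\kappa=y^2z$, and afterwards $\kappa=y^3$.

\begin{table}[ht]
\caption{The case $n=13$. In each row, $\binom{v-\lambda+1}2=3t+\mu$, where $\mu$ is the contribution of the absorbed spaces to $\dim\partial\Sigma$.}\label{tab}
\small
\begin{tabular}{rlrrlrl}
\toprule
$v$&types&$\lambda$&$t$&absorbed&$\mu$&left in $S^3U$\\\midrule
14&III, III&6&12&&0&$W_1$\\
13&III, II&5&10&part of $W_1$&6&$W_2$, $W_3$, $A$, cube\\
12&II, II&4&8&$W_2$, $W_3$, $A$&12&$W_4$, $3A$, cube\\
11&III, I&4&7&$W_4$, $2A$, cube&7&$W_5$, $2A$, cube\\
10&II, I, I&4&6&$W_5$&3&$W_6$, $A$, cube\\
9&III&3&5&$W_6$, $A$&6&$A$, 2 cubes\\
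8&III&3&4&$A$, 2 cubes&3&$A$, cube\\
7&III&3&3&$A$&1&$A$, 2 cubes\\
6&II, I&3&2&&0&$W_7$, $A$, 2 cubes\\
5&II&2&1&$W_7$, $A$&3&$2A$, 2 cubes\\
4&I&1&1&$A$, 2 cubes&3&$A$\\
\bottomrule
\end{tabular}
\end{table}

The spaces $W_i$ are listed below. Each has its own variables. A pair $a,b$ or $a',b'$ is the pair of factors of one of the $A_q$.
\begin{gather*}
W_1=m\langle m,y,z\rangle\langle m,y',z'\rangle+\langle y^2z,y'^2z'\rangle,\qquad W_2=m\langle m^2,my,my',mu,yy'\rangle,\\
W_3=m\langle m,y,z\rangle\langle a,b\rangle,\qquad W_4=m\langle a,b\rangle\langle a',b'\rangle,\qquad W_5=mu\langle m,y,z\rangle,\\
W_6=m\langle au,bu,au',bu',uu'\rangle,\qquad W_7=mu\langle a,b\rangle .
\end{gather*}
Two rows need a comment. For $v=13$, we put $z'=z+\eps u$ and let $\eps\to0$. This degenerates $W_1$ to $W_2\oplus z\langle m^2,my,my',mz,y^2,y'^2\rangle$, and we place only $z$ outside $U$. For $v=12$, we identify the forms $m$ of $W_2$ and $W_3$.

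For $v\ne5$, the absorbed $W_i$ and $A_q$ contribute distinct monomials in forms that are independent modulo $L$. The count is tight only for $v=12$, where there are eight such forms. For $v=5$, they contribute $au,bu,ab$, which form a basis of $S^2(U/L)$. Cubes contribute generic squares. So the equation in Lemma \ref{mult} holds in every row. A dimension count shows that the last column is all of $\Sigma\cap S^3U$.

We are left with $A_{ab}$ in three variables. A cubic modulo $ab$ is determined up to a scalar by its three zeros on each of the lines $a=0$ and $b=0$. These zeros can be joined by three lines in six ways. So $A_{ab}$ has degree $6$, and the proof of Theorem \ref{main} is complete.\qed

\section{Chow decompositions of higher degree}\label{degrees}

\subsection{Proof in the case of a large ambient space}
We need the stationarity lemma of \cite{Ad,Ne,BC} for several families at once, so we include its proof.

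\begin{lemma}\label{stat}
Let $P_1,\dots,P_s\subset S^dV$ be generic members of irreducible $\GL(V)$-stable families of subspaces of dimension at most $e$. If $\sum\dim P_i\le N-e^2$, then their sum is direct. If all have dimension $e$ and come from one family, and $se\ge N+e^2$, then their sum is $S^dV$.
\end{lemma}
\begin{proof}
Suppose that $Z=P_j\cap F\ne0$, where $F=\sum_{i<j}P_i$. Assume that no further generic member of any of the families enlarges $Z$ when it is added to $F$. Then the summands of $F$ can be replaced, one at a time, by new generic members without changing $Z$. So $Z$ lies in all translates of $F$. As $S^dV$ is irreducible, this forces $F=S^dV$. Since $Z$ can be enlarged at most $e-1$ times, $F$ and at most $e-1$ further members span $S^dV$. Both claims follow by taking $j$ minimal.
\end{proof}

Let $k=\lfloor d/3\rfloor$, and assume that $kN\ge6D^3$. Put $r=\lfloor N/D\rfloor$ and $s=r-1$. Then $sk\ge5D^2$.

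Take $p_0=hl_1^3\cdots l_k^3$, where $h$ is a generic product of $d-3k$ linear forms, and take generic planes $U_i\subset V$. Put
\[
P=\frac{p_0}hT_h+\sum_{i=1}^k\frac{p_0}{l_i^2}\,(\langle l_i\rangle+U_i)V,\qquad C_i=\frac{p_0}{l_i^3}\,S^3U_i,
\]
where $T_1=\CC$. The forms $h,l_1^3,\dots,l_k^3$ are pairwise coprime, so the only relations between the summands of $P$ come from the multiples of $p_0$. Thus $\dim P=D-k$ and $\dim(P+\sum C_i)=D+3k$. By Lemma \ref{triple}, $P+\langle\kappa_1,\dots,\kappa_k\rangle$ is a limit of tangent spaces for all nonzero $\kappa_i\in C_i$.

Let $P_1,\dots,P_s$ be generic spaces of this kind. Write $C_\alpha$ for the $sk$ associated spaces $C_i$. Fix a subspace $W$ of dimension $D$, and put $F=W+\sum P_j$. This sum is direct by Lemma \ref{stat}, so its codimension is $sk+c$, where $c=N-rD$.

\begin{lemma}\label{rado}
Generic vectors $\kappa_\alpha\in C_\alpha$ are independent modulo $F$. If $c\ge1$, then this remains true when two generic vectors are taken from one of the $C_\alpha$.
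\end{lemma}
\begin{proof}
Let $\varphi(J)=\dim(F+\sum_{\alpha\in J}C_\alpha)/F$. This function is submodular, and it is invariant under a transitive group of permutations of the indices. By Lemma \ref{stat}, the spaces $P_j$ and $C_\alpha$ span $S^dV$. So $\varphi$ equals $sk+c$ on the full index set. The nonempty sets minimizing $\varphi(J)/|J|$ are closed under unions, and hence the full set is one of them. Therefore $\varphi(J)\ge|J|$, with strict inequality if $c\ge1$ and $J\ne\emptyset$. Rado's theorem \cite{Rado} states that independent representatives of a family of subspaces exist if any $j$ of them span a space of dimension at least $j$. It gives both claims.
\end{proof}

\begin{lemma}\label{hess}
If $W=T_p$ for a generic $p=l_1\cdots l_d$, then $F$ is good at $p$.
\end{lemma}
\begin{proof}
Suppose that the Hessian of a generic $\eta\in F^\perp$ has a kernel $K\ne0$. By Bertini's theorem, $Q_p(K)\subset F/T_p$.

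We claim that $Q_p$ does not vanish on $K$. If it did, then restricting to $l_1=l_2=0$ would show that $y_1\in\langle l_1,l_2\rangle$ on all of $K$, or that $y_2\in\langle l_1,l_2\rangle$ on all of $K$. By symmetry, $y_i\in\langle l_i,l_j\rangle$ for all $i\ne j$. Since $d\ge3$, this would give $K=0$.

Thus, for generic $y\in K$, we have $Q_p(y)=\sum\omega_j$ with $\omega_j\in P_j$ not all zero. By symmetry in $j$, all of them are nonzero. Now replace $P_j$ by $\gamma_jP_j$, where $\gamma=(\gamma_j)\in\GL(V)^s$. On some open set, we can choose $y(\gamma)$ and nonzero $\omega_j(\gamma)\in P_j$ holomorphically, so that
\begin{equation}\label{rel}
Q_p(y(\gamma))=\sum_j\gamma_j\,\omega_j(\gamma)\pmod{T_p}.
\end{equation}
Let $P_j^*\subset P_j$ be the span of the values of $\omega_j$. It is not stable under $\mathfrak{gl}(V)$. So $\xi_j\omega_j(\gamma)\notin P_j^*$ for generic $\gamma$ and generic $\xi_j\in\mathfrak{gl}(V)$.

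Differentiate \eqref{rel} along the curve $\gamma_j\exp(\tau b_j\xi_j)$, where $b_j=0$ for $j>D$. The vector $y$ lies in a space of dimension $D-1$. Hence we can choose $(b_j)\ne0$ so that $\dot y=0$, and then
\[
\sum_j\gamma_j(b_j\xi_j\omega_j+\dot\omega_j)\in T_p .
\]
The $j$th term is nonzero if $b_j\ne0$, because $\dot\omega_j\in P_j^*$. So the sum of $T_p$, the spaces $\gamma_j(P_j+\xi_jP_j)$ for $j\le D$, and the spaces $\gamma_jP_j$ for $j>D$ is not direct. However, each has dimension at most $2D$, and their dimensions add up to at most $N-sk+D^2\le N-4D^2$. This contradicts Lemma \ref{stat}.
\end{proof}

Suppose first that $c\ge1$, and take $W=T_p$. We add generic vectors $\kappa_\alpha$ to $F$ one at a time. By Lemma \ref{rado}, the next space $C_\alpha$ always has dimension at least $2$ modulo the current sum. So it contains a vector outside this sum that is annihilated by a given $\eta$. Hence goodness is preserved. In the end we obtain a limit of sums of $r$ tangent spaces that has dimension $rD$ and is good at $p$. Proposition \ref{crit}(a) gives identifiability in all subgeneric ranks.

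Suppose now that $c=0$. By Lemma \ref{rado}, the sum $F_0$ of $r-1$ generic tangent spaces is a complement to any given $W$ of dimension $D$. The subgeneric ranks are covered by the previous argument with $s=r-2$, which still satisfies $sk\ge5D^2$. For the rank $r$, let $W$ be spanned by the $D$ monomials
\[
x_0^{d-i}x_1^i\ \ (0\le i\le d),\qquad x_0^{d-1-i}x_1^ix_j\ \ (0\le i\le d-2),\qquad x_0^{d-2}x_2x_j,
\]
where $2\le j\le n$. Give $x_0,x_1,x_2$ the weights $0,10,10d-13$, and give the other variables the weight $10d-12$. The listed monomials have weight at most $20d-25$, and all others have larger weight. So $F_0$ degenerates to the span of the other monomials.

The degree of this limit is the degree of the map that takes a multiple of $\prod_i(x_0+\sum_ju_{ij}x_j)$ to its coefficients at the listed monomials. The first group determines the scalar and the $u_{i1}$. For each $j\ge2$, the second group determines $(u_{ij})_i$ up to adding a multiple of the vector $\beta$ with $\beta_i=\prod_{i'\ne i}(u_{i1}-u_{i'1})^{-1}$. Note that $\sum\beta_i=0$. The coefficient of $x_0^{d-2}x_2^2$ imposes a quadratic equation on the multiple for $j=2$, with leading coefficient $-\frac12\sum\beta_i^2\ne0$. For $j\ge3$, the coefficient of $x_0^{d-2}x_2x_j$ then imposes a linear equation, with leading coefficient $-\sum\beta_iu_{i2}\ne0$. So the degree is $2$, and Proposition \ref{crit}(b) shows that $r$-identifiability fails.\qed

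\subsection{Proof for ternary forms}
Let $n=2$ and $d\ge4$. Since $8N\equiv3\pmod D$ and $D\ge9$, there is no perfect case, and $rD<N$ implies $rD\le N-2$. The next lemma strengthens the subgeneric part of Abo's nondefectivity theorem \cite{Abo}.

\begin{lemma}\label{plane}
If $n=2$ and $W\subset S^dV$ has codimension at least $D$, then $W\cap T_p=0$ for generic $p$.
\end{lemma}
\begin{proof}
As in Lemma \ref{level}(a), we may assume that $W$ is Borel-fixed of codimension $2d+1$. After putting $x_0=1$, the quotient $R=S^dV/W$ is the quotient of $\CC[x_1,x_2]$ by a monomial ideal containing $(x_1,x_2)^{d+1}$. Put $l_i=1+s_ix_1+u_ix_2$ and $z_i=(s_i,u_i)$. The image of $T_p$ in $R$ is $p\,\langle1,x_1/l_i,x_2/l_i:1\le i\le d\rangle$.

If this is not $R$, then the map $(z_i)\mapsto\sum\log l_i$ to the maximal ideal of $R$ has positive-dimensional fibres. Let $\phi$ be a generic conormal vector to its image. The nonconstant polynomial $f(s,u)=\phi(\log(1+sx_1+ux_2))$ has degree at most $d$. It is critical along a curve through some $z_i$, and by symmetry through each of them. Again by symmetry, the values $f(z_i)$ are all distinct or all equal.

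If they are distinct, then the partial derivatives of $f$ vanish on $d$ distinct curves, which is impossible. If they are equal, then $f-f(z_1)$ has $d$ generic double points. It lies in a space spanned by $2d+1$ monomials, among which are $1,s,u$. The first double point imposes three conditions on this space. Each further one imposes at least two, until the space is zero. So $f$ is constant, which is a contradiction.
\end{proof}

Let $W$ be spanned by $x_0^{d-2}x_2^2$, $x_0^{d-3}x_1x_2^2$, and the $D$ monomials of degree at most $1$ in $x_2$. These are the $D+2$ lowest monomials for the weights $0,1,d+1$. If $rD<N$, then Lemma \ref{plane} shows that $W$ and $r-1$ generic tangent spaces form a direct sum. Hence the sum of these tangent spaces degenerates to a subspace of the span $F$ of the other monomials.

Let $p=\prod(x_0+s_ix_1+u_ix_2)$ be generic. Then $T_p$ is a complement to $x_2^2S^{d-2}V\supset F$. So $(F+T_p)^\perp$ is spanned by the two functionals that send $x_2^2f$ to the coefficients of $x_0^{d-2}$ and $x_0^{d-3}x_1$ in $f$. It remains to show that their Hessians have no common kernel.

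Write $y_i=a_ix_2-b_ix_1$ and $\xi_{ij}=(u_i-u_j)/(s_i-s_j)$. Modulo $l_i$ and $l_j$, we have $x_1\equiv-\xi_{ij}x_2$. So the Hessians are
\[
\sum_{i<j}c_{ij}(a_i+b_i\xi_{ij})(a_j+b_j\xi_{ij}),\qquad\text{with }c_{ij}=1\text{ and }c_{ij}=\sum_{k\ne i,j}s_k .
\]
A vector in the common kernel therefore satisfies, for every $j$,
\[
\sum_{i\ne j}(a_i+b_i\xi_{ij})\,\chi_{ij}=0\qquad\text{for }\chi_{ij}=s_i-s_j,\quad\chi_{ij}=1,\quad\chi_{ij}=u_i-u_j .
\]
The first choice gives $\sum a_i=\sum b_i=0$. The second then gives $a_j=\sum_{i\ne j}b_i\xi_{ij}$. The third becomes
\[
\sum_{i\ne j}b_i\xi_{ij}(u_i-u_j)=-\sum_{i,k:\,i\ne k}b_i\xi_{ik}u_k\qquad(1\le j\le d).
\]
Group the indices into $\lfloor d/2\rfloor$ pairs $\{i,i'\}$, leaving out $d$ if it is odd. Replace each paired unknown $b_i$ by $\beta_i=b_i\xi_{ii'}(u_i-u_{i'})$, and let $s_{i'}\to s_i$. In the limit, $\sum b_i=0$ forces the unpaired unknown to vanish. The displayed equations then say that all $\beta_i$ have a common value $\beta$ with $\beta=\lfloor d/2\rfloor\beta$. As $d\ge4$, we get $\beta=0$. So the generic system has only the trivial solution as well. Proposition \ref{crit}(a) completes the proof of Theorem \ref{higher}.\qed

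\end{document}
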